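\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rr}{\mathbb R}
\newcommand{\sph}{\mathbb S^{d-1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{[\![#1]\!]}
\newcommand{\ang}{\nabla_{\!\perp}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
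\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\Large\textbf{Critical decay rates for the existence of time delay\\ in potential scattering}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a potential must decay for time delay, defined by sojourn times, to exist
in dimension $d\ge2$. The potential satisfies $|V(x)|\le C\jp x^{-\rho}$, with no condition on its
derivatives. For dilated symmetric regions of regularity $a\in[0,3/2]$, the symmetrized time delay
exists and obeys the formula of G\'erard and Tiedra de Aldecoa if $\rho>2-a/2$. It can fail to exist
if $\rho=2-a/2$. Thus the critical exponent is $2$ for arbitrary symmetric regions and $5/4$ for
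smooth star-shaped ones. For balls, $5/4$ is also the critical exponent of the usual time delay.
\end{abstract}

\section{Introduction}

The subject of this paper is the decay that a potential needs for time delay to exist. We consider
real measurable potentials on $\rr^d$, $d\ge2$, subject only to
\begin{equation}\label{decay}
|V(x)|\le C\jp x^{-\rho},\qquad\jp x:=(1+|x|^2)^{1/2},
\end{equation}
and we establish the following facts:
\begin{enumerate}
\item[(A)] For balls, and for smooth symmetric star-shaped regions, the symmetrized time delay
exists whenever $\rho>5/4$. For balls the usual time delay exists too, and the two are equal.
\item[(B)] For arbitrary symmetric regions the symmetrized time delay exists whenever $\rho>2$.
For regions of intermediate regularity $a\in[0,3/2]$ the condition is $\rho>2-a/2$.
\item[(C)] Each of these statements is false at the critical value of $\rho$. In particular, the
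short-range condition $\rho>1$ does not ensure the existence of time delay, even for balls.
\end{enumerate}

The definitions are as follows. Let $H_0=-\frac12\Delta$ and $H=H_0+V$ act in $L^2(\rr^d)$, let
$W^\pm$ be the wave operators and $S=(W^+)^*W^-$, and write $Q,P$ for position and momentum. Incoming
states are taken in the dense set
$$
\cD:=\{\varphi\mid\widehat\varphi\in C_c^\infty(\rr^d\setminus\{0\})\}.
$$
Given a bounded open set $\Sigma\ni0$ and its dilates $\Sigma_r=r\Sigma$, the free and full sojourn
times are
$$
T^0_r(\varphi):=\int_\rr\dd t\,\|\one_{\Sigma_r}\e^{-\ii tH_0}\varphi\|^2,\qquad
T_r(\varphi):=\int_\rr\dd t\,\|\one_{\Sigma_r}\e^{-\ii tH}W^-\varphi\|^2.
$$
The usual and the symmetrized time delay are the limits, as $r\to\infty$, of
$$
\tau_r^{\rm in}(\varphi):=T_r(\varphi)-T_r^0(\varphi),\qquad
\tau_r(\varphi):=T_r(\varphi)-\tfrac12\big[T_r^0(\varphi)+T_r^0(S\varphi)\big].
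$$

For balls, the existence of the limit and its equality with the Eisenbud-Wigner time delay are known
for $\rho>2$ \cite{AC,ACS}. G\'erard and Tiedra de Aldecoa \cite[Thm.~4.6]{GT} proved that
$\tau_r(\varphi)$ converges for all symmetric $\Sigma$ and computed the limit. Their theorem
assumes that $\varphi$ and $S\varphi$ lie in the domain of $Q^2$ and that
\begin{equation}\label{L1}
\|(W^--1)\e^{-\ii tH_0}\varphi\|\in L^1(\rr_-,\dd t),\qquad
\|(W^+-1)\e^{-\ii tH_0}S\varphi\|\in L^1(\rr_+,\dd t).
\end{equation}
These hypotheses were verified for $\rho>4$ in \cite[Thm.~3.5]{T1}, by means of \cite{JN}. The
abstract extensions \cite{T2,RT} rest on hypotheses of the same kind. Slower decay has been treated
for special classes of potentials, under conditions on derivatives \cite{Na,Wa,MSA}. We use neither
\eqref{L1} nor the condition on $S\varphi$, and we know of no earlier result of type (C). Unlike
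\cite{GT,T1}, we restrict ourselves to bounded potentials, to states in $\cD$ and to $d\ge2$.

The exponent $5/4$ comes from diffraction. A potential of size $R^{-\rho}$ at distance $R$,
oscillating about $R^{1/2}$ times in the angular variable, gives an angular momentum of order
$R^{1/2}$ to a fraction $R^{2-2\rho}$ of the particles. These particles miss a ball whose radius is a
small multiple of $R^{1/2}$, so the sojourn time drops by about $R^{5/2-2\rho}$. To show that nothing
worse can happen we pass to the wave equation and truncate $V$ dyadically. We then combine the
resolvent bounds of Agmon and H\"ormander \cite{AH}, the conformal multiplier of Morawetz \cite{Mo}
and the ghost weight of Alinhac \cite{Al}. The theorem of \cite{GT} identifies the limit for each
truncated potential.

Section \ref{regions} introduces the classes of regions. Statements (A) and (B) are proved in
Section \ref{existence}, Theorem \ref{main}, and statement (C) in Section \ref{failure}, Theorems
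\ref{ball} and \ref{rough}. The weighted estimates on which Section \ref{existence} relies are proved
in the appendix.

\section{Regularity of spatial regions}\label{regions}

We write $x=s\omega$ with $s=|x|$ and $\omega\in\sph$. For a bounded open set $\Sigma\ni0$ put
$$
\Theta_\Sigma(s,\omega):=\int_0^s\dd s'\,\one_\Sigma(s'\omega),\qquad
\ell_\Sigma(\omega):=\Theta_\Sigma(\infty,\omega).
$$
The next condition is Assumption 2.1 of \cite{GT}. It holds if $\Sigma=-\Sigma$.

\begin{assumption}\label{even}
$\Sigma$ is a bounded open set containing $0$, and $\ell_\Sigma$ is even.
\end{assumption}

\begin{definition}
For $0\le a\le1$, $\Sigma$ is \emph{of class $a$} if
$|\Theta_\Sigma(s,\omega)-\Theta_\Sigma(s,\omega')|\le C|\omega-\omega'|^a$ for all
$s,\omega,\omega'$. For $1<a\le3/2$, $\Sigma$ is \emph{of class $a$} if
$\Sigma=\{s\omega\mid0\le s<\ell_\Sigma(\omega)\}$ with $\ell_\Sigma\in C^{1,a-1}(\sph)$.
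\end{definition}

Every $\Sigma$ is of class $0$, convex sets are of class $1$, and balls and ellipsoids are of class
$3/2$.

For $N\ge1$ let $\mu_N$ be a standard smooth approximate identity at scale $1/N$ on $SO(d)$, and let
$f_N:=\int\dd\mu_N(O)\,f\circ O^{-1}$. If $f$ is a bounded function on $\sph$ with values in a Banach
space, H\"older continuous of exponent $\alpha\in[0,1]$, then
\begin{equation}\label{moll}
\sup\|f-f_N\|\le CN^{-\alpha},\qquad\sup\|\nabla_\omega f_N\|\le CN^{1-\alpha}.
\end{equation}

Following \cite[Sec.~2]{GT}, set
$$
G_\Sigma(\xi):=\lim_{\delta\searrow0}\Big(\frac12\int_\delta^\infty\frac{\dd\mu}\mu
\big[\one_\Sigma(\mu\xi)+\one_\Sigma(-\mu\xi)\big]+\ln\delta\Big).
$$
Then $G_\Sigma(\xi)=G_\Sigma(\xi/|\xi|)-\ln|\xi|$ and $G_\Sigma$ is bounded on $\sph$, where it
equals $\ln\ell_\Sigma$ if $\Sigma$ is symmetric and star-shaped. For real
$G\in L^\infty_{\rm loc}(\rr^d\setminus\{0\})$ and $f\in\cD$ let
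$$
\cJ_G(f):=-\tfrac12\big(f,\ii[Q^2,G(P)]f\big)
=\int\dd\xi\,G\,\im\big(\overline{\widehat f}\,\Delta\widehat f\,\big).
$$
If $G$ is smooth, then $\cJ_G(f)=-\int\nabla G\cdot\im(\overline{\widehat f}\,\nabla\widehat f)$ is a
form of order one. It therefore extends continuously, for the norm $\|\jp Q^{1/2}f\|$, to states with
momentum in a fixed compact subset of $\rr^d\setminus\{0\}$. For such states we define
\begin{equation}\label{Jdef}
\cJ_\Sigma(f):=\lim_{N\to\infty}\cJ_{(G_\Sigma)_N}(f)
\end{equation}
when the limit exists. If $f\in\cD$, or if $G_\Sigma$ is smooth, this is just $\cJ_{G_\Sigma}(f)$.

\section{Symmetrized time delay in potential scattering}\label{existence}

\subsection{Sojourn times}

In this section $V$ satisfies \eqref{decay} with $\rho>5/4$, $\varphi\in\cD$, and
$J\subset(0,\infty)$ is a compact interval containing $|\xi|$ for all $\xi\in\supp\widehat\varphi$.
Put $V_0:=0$, $V_j:=V\one_{\{|x|<2^j\}}$ for $j\ge1$ and $V_\infty:=V$, and let $H_j,W_j^\pm,S_j$ be the
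corresponding operators. We always write $R=2^j$. Constants implied by $\lesssim$ do not depend on
$j$, on $r$ or on dyadic parameters.

Let $\Omega_1:=\{s<1\}$ and $\Omega_\Lambda:=\{\Lambda/2\le s<\Lambda\}$ for $\Lambda=2,4,8,\dots$
For functions of $(t,x)$ we write $\|\cdot\|_2$ and $\|\cdot\|_\Lambda$ for the norms of
$L^2(\rr^{1+d})$ and $L^2(\rr\times\Omega_\Lambda)$, and
$$
\|y\|_*:=\sup_\Lambda\Lambda^{-1/2}\|y\|_\Lambda,\qquad
\|y\|_B:=\sum_\Lambda\Lambda^{1/2}\|y\|_\Lambda,\qquad\partial y:=(y_t,\nabla y).
$$
The symbol $\iint$ means integration with respect to $\dd t\,\dd x$. We call $y$ \emph{band-limited}
if $y(t,x)=\int_J\dd k\,\e^{-\ii tk}\check y(k,x)$.

Let $\cR_j^\pm(k):=(2H_j-k^2\mp\ii0)^{-1}$. Since $H_j$ has no positive eigenvalue \cite{Ka}, the
limiting absorption principle (\cite{AH}, \cite[Ch.~XIV]{Ho}) gives, locally uniformly in $k>0$,
\begin{equation}\label{LAP}
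\|\one_{\Omega_\Lambda}\nabla^\alpha\cR_j^\pm(k)\one_{\Omega_{\Lambda'}}\|
\lesssim(\Lambda\Lambda')^{1/2},\qquad|\alpha|\le1.
\end{equation}
This is uniform in $j\le\infty$, because $V_j\cR_0^\pm\to V\cR_0^\pm$ in operator norm on the
Agmon-H\"ormander space. By the Neumann series, \eqref{LAP} is also uniform over all $V$ for which the
constant in \eqref{decay} is small, and then so are the estimates below. We let $\cR_j^\pm$ act on
band-limited functions frequency by frequency, so that
$\|\cR_j^\pm F\|_*+\|\partial\cR_j^\pm F\|_*\lesssim\|F\|_B$.

Define the band-limited waves
$$
w_j(t):=\e^{-\ii t\sqrt{2H_j}}W_j^-|P|^{-3/2}\varphi,\qquad
w_j^+(t):=\e^{-\ii t|P|}|P|^{-3/2}S_j\varphi.
$$
They solve $(\partial_t^2+2H_j)w_j=0$ and $(\partial_t^2-\Delta)w_j^+=0$. Plancherel's theorem in $t$
and the substitution $\lambda=k^2/2$ show that, for the potential $V_j$,
\begin{equation}\label{sojourn}
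T_r(\varphi)=\iint\one_{\Sigma_r}|\partial_tw_j|^2,\qquad
T_r^0(S_j\varphi)=\iint\one_{\Sigma_r}|\partial_tw_j^+|^2.
\end{equation}
The stationary formulas for $W_j^-$ and $S_j$ read
$$
w_j=w_0-2\cR_j^+V_jw_0=w_0-2\cR_0^+V_jw_j,\qquad w_j^+=w_j+2\cR_0^-V_jw_j.
$$
For $j\ge1$ set $z_j:=w_j-w_{j-1}$, $z_j^+:=w_j^+-w_{j-1}^+$ and $z_j^-:=z_j-z_j^+$. Then
\begin{gather*}
z_j=\cR_j^+F_j=\cR_0^+\widetilde F_j,\qquad z_j^-=\cR_0^-\widetilde F_j,\\
F_j:=-2(V_j-V_{j-1})w_{j-1},\qquad\widetilde F_j:=F_j-2V_jz_j.
\end{gather*}
By \eqref{LAP} we have $\|w_j\|_*\lesssim1$ and
\begin{equation}\label{basic}
\|F_j\|_B+\|\widetilde F_j\|_B+\|z\|_*+\|\partial z\|_*\lesssim R^{1-\rho},\qquad z\in\{z_j,z_j^\pm\}.
\end{equation}
In the same way $w_j\to w_\infty$ and $w_j^+\to w_\infty^+$ for $\|\cdot\|_*$, together with their
time derivatives.

By stationary phase, a free wave $\e^{-\ii t|P|}f$ with $f\in\cD$ has for $s\ge1$ the form
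\begin{equation}\label{profile}
s^{-(d-1)/2}\big[\phi_+(t-s,\omega,s)+\phi_-(t+s,\omega,s)\big],
\end{equation}
where $\phi_\pm$ are Schwartz functions of the first variable, smooth in $\omega$, and classical
symbols of order $0$ in $s$. The kernel of $\cR_0^+(k)$ is $\cG_k(\varrho)$, where $\varrho=|x-x'|$ and
\begin{equation}\label{kernel}
\cG_k(\varrho)=\e^{\ii k\varrho}\varrho^{-(d-1)/2}b(k,\varrho),\qquad
b(k,\varrho)=k^{(d-3)/2}b_0(k\varrho).
\end{equation}
Here $b_0$ does not vanish, and at infinity it is a classical elliptic symbol of order $0$.

\begin{lemma}\label{crude}
For finite $j$ one has $S_j\varphi\in\cD$. Moreover there is $C$ such that, for every $n$ and
$y=\cR_0^\pm\widetilde F_j$,
$$
\|\jp{t\mp s}^ny\|_*+\|\jp{t\mp s}^n\partial y\|_*\le C_nR^{n+C}.
$$
\end{lemma}

\begin{proof}
Scaling and the Helmholtz equation give $k\partial_k\cG_k=(d-2)\cG_k+\varrho\cG_k'$ and
$k\partial_k(\varrho\cG_k')=-k^2\varrho^2\cG_k$. So $\partial_k^n\cG_k$ is a combination of $\cG_k$ and
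$\nabla\cG_k$ whose coefficients are polynomials of degree at most $n$ in $x-x'$. On $\{s<R\}$, with
the norm $\sup_{\Lambda\le R}\Lambda^{-1/2}\|\cdot\|_{L^2(\Omega_\Lambda)}$, the operator
$\partial_k^n\cR_0^+V_j$ is therefore $O(R^n)$. The operator $1+2\cR_0^+V_j$ has the uniformly bounded
inverse $1-2\cR_j^+V_j$. Differentiating $(1+2\cR_0^+V_j)\check w_j=\check w_0$, we find by induction
that $\partial_k^n\check w_j=O(R^n)$ in this norm. Hence $\|\jp t^n\widetilde F_j\|_B\le C_nR^n$.

For $|x'|\le R$ the function $\partial_k^n(\e^{-\ii ks}\cG_k)$ and its gradient in $x$ are
$O\big(R^n(\varrho^{-(d-1)/2}+\varrho^{1-d})\big)$, since $|\varrho-s|\le R$. Schur's test and
Plancherel's theorem give the estimate, the lower sign being symmetric. Finally, on the sphere of
radius $k$ the function $\widehat{S_j\varphi}-\widehat\varphi$ is a smooth multiple of the Fourier
transform of $V_j\check w_j(k)$. Thus it is smooth, and it vanishes for $k\notin J$.
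\end{proof}

So, for finite $j$, $w_j$ agrees with $w_0$ for $t<0$ and with $w_j^+$ for $t>0$, up to terms that
decay in $L^2$ faster than any power of $|t|+s$. Together with \eqref{profile}, this justifies the
convergence of the integrals and the integrations by parts below. It also yields the following
limits. To $w=w_j$ attach $(f_-,f_+)=(\varphi,S_j\varphi)$, to $w=w_j^+$ attach
$(f_-,f_+)=(S_j\varphi,S_j\varphi)$, and put
$$
n_\pm(\omega):=\int_0^\infty\dd k\,k^{d-2}|\widehat f_\pm(\pm k\omega)|^2,\qquad
M(s,\omega):=s^{d-1}\int_\rr\dd t\,|w_t(t,s\omega)|^2.
$$
Then, in $L^1(\sph)$,
\begin{equation}\label{limits}
\lim_{t\to\pm\infty}\int_0^\infty\dd s\,s^{d-1}\tfrac12|\partial w|^2=n_\pm,\qquad
\lim_{s\to\infty}M(s,\cdot)=n_++n_-.
\end{equation}

\subsection{Weighted estimates}

Fix a smooth function $h(s)$ which vanishes near $0$ and equals $(d-1)/(2s)$ for $s\ge1$. Set
$$
D:=\partial_s+h,\quad L:=\partial_t+\sgn(t)D,\quad\ang:=s^{-1}\nabla_\omega,\quad
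u:=|t|-s,\quad v:=|t|+s.
$$
Let $\frac14<\eps<\rho-1$ with $\eps\ne\frac12$, let $\frac12<\gamma<\min(2\eps,1)$, and put
$\beta:=\max(\frac12-\eps,0)$. We use the norm
$$
\cC(z):=\|\jp uz\|_*+\|\jp u\partial z\|_*+\|sLz\|_*+\|s\ang z\|_*+\|\jp u^{-\gamma}vLz\|_2.
$$
The following proposition is proved in the appendix.

\begin{proposition}\label{weighted}
Let $z$ be $w_0$ (with $R=1$), $z_j$ or $z_j^+$, or the time derivative of one of these. Then:
\begin{enumerate}
\item[(a)] $\|z\|_*+\|\partial z\|_*+\|\jp u^{-\gamma}Lz\|_2\lesssim R^{-\eps}$.
\item[(b)] $\cC(z)\lesssim R^{1/2-\eps}$.
\item[(c)] If $\eps>\frac12$, then $\|\jp u^{-1}s^2Lz\|_*\lesssim R^{1-\eps}$.
\end{enumerate}
\end{proposition}

Define the intermediate norm
$$
\tn z:=\|\jp u^\gamma z\|_*+\|\jp u^\gamma\partial z\|_*+\|\jp s^\gamma\jp u^{-\gamma}Lz\|_2.
$$
H\"older's inequality and summation over $j$ give, for $z$ as above and for $w$ equal to $w_j$,
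$w_j^+$ or their time derivatives,
\begin{equation}\label{interp}
\tn z\lesssim R^{\gamma/2-\eps},\qquad\tn w\lesssim1,\qquad\cC(w)\lesssim R^\beta.
\end{equation}
Since $\gamma>\frac12$, we have $\|\jp s^{-\gamma}y\|_2\lesssim\|y\|_*$. Also $\jp u\gtrsim\jp s$ where
$|t|\le\jp s/2$. Consequently
\begin{equation}\label{null}
\iint(|y|+|\partial y|)|Ly'|+\iint_{|t|\le\jp s/2}(|y|+|\partial y|)(|y'|+|\partial y'|)
\lesssim\tn y\,\tn{y'}.
\end{equation}

\begin{corollary}\label{Smap}
One has $\|(S_j-S_{j-1})\varphi\|\lesssim R^{-\eps}$ and
$\|Q(S_j-S_{j-1})\varphi\|\lesssim R^{1/2-\eps}$. Hence $\|\jp Q^\sigma(S-S_j)\varphi\|\to0$ whenever
$0\le\sigma\le1$ and $\sigma<2(\rho-1)$.
\end{corollary}

\begin{proof}
For $f\in\cD$, letting $\Lambda\to\infty$ in \eqref{profile} shows that
$\|f\|\lesssim\|\e^{-\ii t|P|}f\|_*$. Write $z_j^+=\e^{-\ii t|P|}f$. Then
$(x\partial_t+t\nabla)z_j^+=-\ii\e^{-\ii t|P|}Q|P|f$. For any $z$ one has pointwise
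$$
|(x\partial_t+t\nabla)z|\lesssim s|Lz|+s|\ang z|+\jp u(|z|+|\partial z|).
$$
So $\|f\|\lesssim\|z_j^+\|_*$ and $\|Q|P|f\|\lesssim\cC(z_j^+)$, which gives the two bounds. By
interpolation, $\|\jp Q^\sigma(S_j-S_{j-1})\varphi\|\lesssim R^{\sigma/2-\eps}$.
\end{proof}

\subsection{Time delay}

For a bounded compactly supported function $\chi$ and for $w=w_j$ or $w=w_j^+$, $j<\infty$, put
$\Theta(s,\omega):=\int_0^s\dd s'\,\chi(s'\omega/r)$ and
$$
\cT_\chi(w):=\iint\chi(x/r)|w_t|^2-\int_{\sph}\dd\omega\,\Theta(\infty,\omega)(n_++n_-).
$$
This is the sojourn time minus its part linear in $r$. We write $\cT_\Sigma$ if $\chi=\one_\Sigma$.

\begin{lemma}\label{uniform}
Let $\Sigma$ be of class $a\in[0,3/2]$ and let $\rho>2-a/2$. There are $\delta,r_0>0$ such that
$$
|\cT_\Sigma(w_j)-\cT_\Sigma(w_{j-1})|+|\cT_\Sigma(w_j^+)-\cT_\Sigma(w_{j-1}^+)|\lesssim R^{-\delta}
$$
for all $r\ge r_0$ and $j\ge1$. The same constants serve for all rotations of $\Sigma$.
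\end{lemma}

\begin{proof}
Choose $\eps\in(1-a/2,\rho-1)$, with $\eps<\frac12$ if $a>1$. Let $(w,w')$ be $(w_j,w_{j-1})$ or
$(w_j^+,w_{j-1}^+)$, and put $z=w-w'$ and $N=R^{1/2}$. Suppose that $\Sigma\supset\{s<c_\Sigma\}$,
and take $r\ge r_0:=1/c_\Sigma$. Sums over $\Lambda$ will run over $\Lambda\ge c_\Sigma r$, so that
$\sum_\Lambda r/\Lambda\lesssim1$.

(i) Assume first that $|\chi|\le1$, that $\chi=1$ on $\{s<c_\Sigma\}$ and that $\Theta$ is Lipschitz.
Let $\varsigma:=\varsigma_0(t/\jp s)$, where $\varsigma_0$ is smooth, odd and equal to $1$ on
$[\frac12,\infty)$. The energy density $E=\frac12|\partial w|^2+\cV|w|^2$, with $\cV=V_j$ or $\cV=0$,
satisfies $E_t=\dv\re(\overline w_t\nabla w)$. Multiplying by $\Theta\varsigma$ and using
\eqref{limits}, we get
$$
\int\dd\omega\,\Theta(\infty,\omega)(n_++n_-)
=\iint\big[\Theta\varsigma_tE-\nabla(\Theta\varsigma)\cdot\re(\overline w_t\nabla w)\big].
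$$
Now $\partial_s\Theta=\chi(x/r)$, the function $\Theta\,\partial\varsigma$ is bounded, and
$$
-\varsigma\re(\overline w_tw_s)
=|w_t|^2-\re\big(\overline w_t(w_t+\varsigma Dw)\big)+\tfrac12\varsigma h\,\partial_t|w|^2.
$$
After integrating the last term by parts we obtain
\begin{gather*}
\cT_\chi(w)=I(w)+\iint\chi(x/r)\re(\overline w_tLw)+\iint_{|t|\le\jp s/2}\mathcal B(w,\partial w),\\
I(w):=\iint\varsigma\,\ang\Theta\cdot\re(\overline w_t\ang w).
\end{gather*}
Here $\mathcal B$ is a quadratic form with bounded coefficients, which depends on $j$ only through
the term $-\Theta\varsigma_t\cV|w|^2$. Changing $V_j$ to $V_{j-1}$ in that term costs
$O(R^{1-\rho})$. So \eqref{interp} and \eqref{null} give
\begin{equation}\label{reduce}
\cT_\chi(w)-\cT_\chi(w')=\iint\varsigma s^{-2}\nabla_\omega\Theta\cdot
\re\big(\overline z_t\nabla_\omega w+\overline{w'_t}\nabla_\omega z\big)+O(R^{\gamma/2-\eps}).
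\end{equation}
The field $\nabla_\omega\Theta$ vanishes for $s<c_\Sigma r$. If $|\nabla_\omega\Theta|\le Ar$, then by
Proposition \ref{weighted} and the Cauchy-Schwarz inequality on each $\Omega_\Lambda$, the two terms
of the integral are respectively
\begin{equation}\label{two}
O(AR^{\beta-\eps})\qquad\text{and}\qquad O(AR^{1/2-\eps}).
\end{equation}
We shall also need an identity for $M$. Since $Dw_t=\sgn(t)(Lw_t-w_{tt})$, we have for $s\ge1$
\begin{equation}\label{dM}
\partial_sM=2s^{d-1}\Big[\int_\rr\dd t\,\sgn(t)\re(\overline w_tLw_t)+|w_t(0,s\omega)|^2\Big].
\end{equation}

(ii) Let $a\le1$, so that $\eps>\frac12$ and $\beta=0$. Write $\one_\Sigma=\chi+\widetilde\chi$ with
$\chi=(\one_\Sigma)_N$. By \eqref{moll}, step (i) applies to $\chi$ with $A\lesssim N^{1-a}$. Hence
$$
|\cT_\chi(w)-\cT_\chi(w')|\lesssim R^{1-a/2-\eps}+R^{\gamma/2-\eps}.
$$
The primitive $\widetilde\Theta$ associated with $\widetilde\chi$ vanishes for $s<c_\Sigma r$ and is
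$O(rN^{-a})$. By \eqref{limits},
$\cT_{\widetilde\chi}(w)=-\int\dd\omega\int\dd s\,\widetilde\Theta\,\partial_sM$. We insert \eqref{dM}.
A band-limited function $y$ is its own convolution in $t$ with a Schwartz function, so
$\jp s|y(0,x)|\lesssim\|\jp uy(\cdot,x)\|_{L^2(\rr)}$. It follows that
\begin{align*}
|\cT_{\widetilde\chi}(w)-\cT_{\widetilde\chi}(w')|\lesssim N^{-a}\sum_\Lambda\frac r\Lambda
\Big[&\|\jp uz_t\|_*\|\jp u^{-1}s^2Lw_t\|_*+\|\jp uw'_t\|_*\|\jp u^{-1}s^2Lz_t\|_*\\
&+\|\jp uz_t\|_*\big(\|\jp uw_t\|_*+\|\jp uw_t'\|_*\big)\Big].
\end{align*}
Summing Proposition \ref{weighted}.(c) over $j$ gives $\|\jp u^{-1}s^2Lw_t\|_*\lesssim R^{1/2}$. So the
right side is $O(N^{-a}R^{1-\eps})=O(R^{1-a/2-\eps})$.

(iii) Let $a>1$, so that $\beta=\frac12-\eps$. Here $\Theta=\min(s,r\ell_\Sigma)$, and step (i) applies
to $\chi=\one_\Sigma$ with
$$
\nabla_\omega\Theta=rX,\qquad X:=\one_{\{s>r\ell_\Sigma(\omega)\}}\nabla_\omega\ell_\Sigma.
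$$
The first term in \eqref{two} is $O(R^{1/2-2\eps})$. The second needs to be improved. Put
$$
|Y|_\Lambda:=\Lambda^{-1/2}\sup_\omega\|Y(\cdot,\omega)\|_{L^2(\Lambda/2,\Lambda)}.
$$
In the normalized $L^2(\Lambda/2,\Lambda)$ norm, $X(\cdot,\omega)-X(\cdot,\omega')$ is
$O(|\omega-\omega'|^{a-1}+|\omega-\omega'|^{1/2})$, and $a-1\le\frac12$. Let $X'$ be the tangential
part of the componentwise mollification $X_N$. Then $X'$ is bounded, it vanishes for $s<c_\Sigma r$,
and by \eqref{moll}
$$
|X-X'|_\Lambda\lesssim N^{1-a},\qquad|\dv_\omega X'|_\Lambda\lesssim N^{2-a}.
$$
Let $M'$ be the function $M$ of the wave $w'$. By \eqref{dM}, \eqref{null} and
$\|w'_t(0)\|\lesssim1$, we have $\int\dd\omega\int_1^\infty\dd s\,|\partial_sM'|\lesssim1$. Thus
$\int\dd\omega\sup_{s\ge1}M'\lesssim1$. The Cauchy-Schwarz inequality, first in $(t,s)$ and then in
$\omega$, yields
$$
\iint_{\rr\times\Omega_\Lambda}|Y||w'_t||y|\lesssim\Lambda\,|Y|_\Lambda\|y\|_*
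$$
for any $Y$ supported in $\{s\ge1\}$. Now write $X=(X-X')+X'$, and integrate by parts on $\sph$ in the
term containing $X'$. We obtain
\begin{align*}
\Big|\iint\varsigma rs^{-2}\,\overline{w'_t}\,X\cdot\nabla_\omega z\Big|
&\lesssim\sum_\Lambda\frac r\Lambda\Big[N^{1-a}\|\nabla_\omega z\|_*+N^{2-a}\|z\|_*
+\|\nabla_\omega w'_t\|_*\|z\|_*\Big]\\
&\lesssim R^{1-a/2-\eps}+R^{1/2-2\eps}.
\end{align*}
The exponents $\gamma/2-\eps$, $1-a/2-\eps$ and $\frac12-2\eps$ are all negative, which proves the
lemma.
\end{proof}

The last ingredient is the known result for compactly supported potentials. For finite $j$ we have
$\varphi,S_j\varphi\in\cD$, condition \eqref{L1} follows from Cook's estimate, and $\one_{\Sigma_r}$
is locally $H_j$-smooth on $(0,\infty)$ by \eqref{LAP}. So \cite[Thm.~4.6]{GT} applies. It states that,
under Assumption \ref{even}, the symmetrized time delay $\tau_r^{(j)}(\varphi)$ of $V_j$ satisfies
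\begin{equation}\label{GT}
\lim_{r\to\infty}\tau_r^{(j)}(\varphi)=\cJ_\Sigma(S_j\varphi)-\cJ_\Sigma(\varphi).
\end{equation}
If $\Sigma$ is a ball centred at $0$, the usual time delay of $V_j$ has the same limit
(\cite[Prop.~1]{AC}, \cite[Rem.~4.7]{GT}).

\begin{theorem}\label{main}
Let $d\ge2$ and $a\in[0,3/2]$. Let $\Sigma$ be of class $a$ and satisfy Assumption \ref{even}, and let
$V$ satisfy \eqref{decay} with $\rho>2-a/2$. Then, for each $\varphi\in\cD$, the limit \eqref{Jdef}
exists for $f=S\varphi$, and
\begin{equation}\label{formula}
\lim_{r\to\infty}\tau_r(\varphi)=\cJ_\Sigma(S\varphi)-\cJ_\Sigma(\varphi).
\end{equation}
If $\Sigma$ is a ball centred at $0$ and $\rho>5/4$, then $\tau_r^{\rm in}(\varphi)$ converges to the
same limit.
\end{theorem}

\begin{proof}
Since $\ell_\Sigma$ is even, the terms linear in $r$ cancel in $\tau_r^{(j)}(\varphi)$, and
\eqref{sojourn} gives
$$
\tau_r^{(j)}(\varphi)=\cT_\Sigma(w_j)-\tfrac12\big[\cT_\Sigma(w_0)+\cT_\Sigma(w_j^+)\big].
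$$
For fixed $r$ this tends to $\tau_r(\varphi)$ as $j\to\infty$. By Lemma \ref{uniform} the convergence
is uniform in $r\ge r_0$. Together with \eqref{GT}, this shows that $\tau_r(\varphi)$ converges to
$\lim_j\cJ_\Sigma(S_j\varphi)-\cJ_\Sigma(\varphi)$.

Lemma \ref{uniform} and \eqref{GT} also give
$|\cJ_{O\Sigma}(S_j\varphi)-\cJ_{O\Sigma}(S_{j-1}\varphi)|\lesssim2^{-j\delta}$, uniformly in
$O\in SO(d)$. We average with respect to $\mu_N$, sum over $j$, and use Corollary \ref{Smap} with
$\sigma=\frac12$. The result is
$$
\big|\cJ_{(G_\Sigma)_N}(S\varphi)-\cJ_{(G_\Sigma)_N}(S_j\varphi)\big|\lesssim2^{-j\delta},
$$
uniformly in $N$. Letting $N\to\infty$ and then $j\to\infty$, we see that $\cJ_\Sigma(S\varphi)$ exists
and equals $\lim_j\cJ_\Sigma(S_j\varphi)$.

For a ball, $\ell_\Sigma$ is constant and $\||P|^{-1/2}S_j\varphi\|=\||P|^{-1/2}\varphi\|$. The usual
time delay of $V_j$ is then $\cT_\Sigma(w_j)-\cT_\Sigma(w_0)$, and the same argument applies.
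\end{proof}

\begin{remark}
The right side of \eqref{formula} is the expression
$-\frac12(\varphi,S^*[\ii[Q^2,G_\Sigma(P)],S]\varphi)$ of \cite{GT}, read as a difference of quadratic
forms. The part $-\ln|\xi|$ of $G_\Sigma$ contributes the form of $-\ii\,\dd/\dd\lambda$ in the
spectral representation of $H_0$. So for balls \eqref{formula} is the Eisenbud-Wigner formula in weak
form.
\end{remark}

\section{Non-existence of time delay at the critical decay}\label{failure}

\subsection{Diffraction by a distant grating}

Let $\rho\in[5/4,2]$ and $\nu:=\rho-1$. Throughout this section $\varphi$ is any nonzero element of
$\cD$ with $\supp\widehat\varphi\subset\{\xi_1>|\xi|/2\}$. Let $\theta$ be the polar angle in the plane
of the first two coordinates. Choose $A\in C_c^\infty(\{x_1<-|x|/3\})$, $A\ge0$, such that
$\Phi(\xi):=\int_{-\infty}^0\dd t\,A(t\xi)$ is positive on $\supp\widehat\varphi$. Given small
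constants $\kappa,c>0$ and a large even integer $m$, we now put
$$
R:=(m/c)^2,\qquad U_m(x):=\kappa R^{-\rho}A(x/R)\cos(m\theta).
$$
A finite sum of such functions with disjoint supports is called \emph{admissible}. Admissible
potentials satisfy \eqref{decay} with a constant $O(\kappa)$.

Fix an admissible $V^0$. Let $H^0=H_0+V^0$ and $H=H^0+U_m$, with scattering operators $S^0$ and $S$.
Let $\psi^0(t)$ and $\psi(t)$ be the corresponding Schr\"odinger solutions with incoming state
$\varphi$, and set
$$
\psi_0(t):=\e^{-\ii tH_0}\varphi,\qquad z:=\psi-\psi^0,\qquad y(t):=\e^{-\ii tH_0}(S-S^0)\varphi.
$$
Below, $o(1)$ refers to $m\to\infty$ with all other data fixed. The constants in the terms
$O(\kappa+c^2)$, $O(\kappa+c^2+\eta^2)$ and in the next lemma do not depend on
$V^0,\kappa,c,\eta,m$.

\begin{lemma}\label{grating}
\begin{enumerate}
\item[(a)] $\|z\|_*+\|y\|_*+\sup_t\|z(t)\|+\|y(0)\|=O(\kappa R^{-\nu})$.
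\item[(b)] In $L^2(\rr^d)$, both $z(0)$ and $y(0)$ are of the form
$$
-\ii\kappa R^{-\nu}\big[\Phi(P)\cos(m\theta(P))\varphi+O(\kappa+c^2)+o(1)\big].
$$
\item[(c)] If $r=\eta m\ge1$, then
$\iint_{s\le2r}(|z|^2+|y|^2)=O\big((\eta^2+\kappa^2)r\kappa^2R^{-2\nu}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma F(t):=-\ii\int_{-\infty}^t\dd t'\,\e^{-\ii(t-t')H_0}F(t')$, and let $\Gamma'F$ be the same
integral over $\rr$. Suppose that the time frequencies of $F$ lie in a fixed compact subset of
$(0,\infty)$. Then \eqref{LAP} bounds the $\|\cdot\|_*$ norms of $\Gamma F$, $\Gamma'F$ and of their
gradients by $C\|F\|_B$. Moreover $\|\Gamma F(t)\|^2\le2\|\Gamma F\|_*\|F\|_B$, and
$\|\Gamma'F(0)\|=\lim_{t\to\infty}\|\Gamma F(t)\|$. Duhamel's formula gives
$$
z=\Gamma(U_m\psi_0+F'),\qquad y=\Gamma'(U_m\psi_0+F'),\qquad F':=U_m(\psi-\psi_0)+V^0z.
$$
From $\|\cdot\|_*$ to $\|\cdot\|_B$, multiplication by $U_m$ has norm $O(\kappa R^{-\nu})$ and
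multiplication by $V^0$ has norm $O(\kappa)$. The Neumann series yields (a) and
$\|F'\|_B=O(\kappa^2R^{-\nu})$.

For (b) it remains to integrate $\e^{\ii tH_0}U_m\psi_0(t)$ over $\rr_-$ or over $\rr$. Outside an
interval $-C_1R\le t\le-R/C_1$ we have $U_m(tP)\varphi=0$, and by non-stationary phase these times
contribute $O(R^{-n})$ for every $n$. Inside this interval,
$$
\e^{\ii tH_0}U_m\e^{-\ii tH_0}\varphi=\e^{-\ii Q^2/2t}U_m(tP)\e^{\ii Q^2/2t}\varphi
=U_m(tP)\varphi+O(\kappa R^{-\rho}m^2/|t|).
$$
Since $m$ is even and $m^2=c^2R$, integration in $t$ gives (b).

For (c), write $U_m\psi_0=\sum_\pm\e^{\pm\ii m\theta}g_\pm$ with
$\|g_\pm\|_B+\|\partial_\theta g_\pm\|_B=O(\kappa R^{-\nu})$. The operator
$\partial_\theta=x_1\partial_2-x_2\partial_1$ commutes with $\Gamma$. So
$z_\pm:=\Gamma(\e^{\pm\ii m\theta}g_\pm)$ satisfies
$$
m|z_\pm|\le s|\nabla z_\pm|+|\Gamma(\e^{\pm\ii m\theta}\partial_\theta g_\pm)|.
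$$
Its $L^2$ norm on $\{s\le2r\}$ is therefore $O(\eta r^{1/2}\kappa R^{-\nu})$. The norm of $\Gamma F'$
on this set is $O(r^{1/2}\kappa^2R^{-\nu})$. The same holds for $\Gamma'$.
\end{proof}

By (a), adding $U_m$ changes the sojourn times in regions contained in a fixed ball by $o(1)$.

\subsection{Spherical regions}

\begin{theorem}\label{ball}
Let $d\ge2$ and let $\Sigma$ be the unit ball. There is a real $V\in C^\infty(\rr^d)$ with
$|V(x)|\le C\jp x^{-5/4}$ such that neither $\tau_r(\varphi)$ nor $\tau_r^{\rm in}(\varphi)$ has a
finite limit as $r\to\infty$.
\end{theorem}

\begin{proof}
(i) Take $\rho=5/4$. Let $0\le\varpi\in C_c^\infty((1,2))$ have integral $1$. A bar will denote an
average such as $\overline\tau_r:=\int\dd\sigma\,\varpi(\sigma)\tau_{\sigma r}$. Averaging replaces
$\one_{\Sigma_r}$ by $\chi(|x|/r)$, where $\chi\in C_c^\infty((-2,2))$ is even and equal to $1$ near
$0$. It suffices to make the averaged time delays diverge.

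Let $K:=(2H^0)^{1/2}$ on the continuous subspace of $H^0$. We claim that
\begin{equation}\label{velocity}
\sup_{r\ge1}\int_\rr\dd t\,\big\|\chi(|Q|/r)\psi^0(t)-\chi(tK/r)\psi^0(t)\big\|<\infty.
\end{equation}
Put $f_-=\varphi$ and $f_+=S^0\varphi\in\cD$. The states $\chi(t|P|/r)f_\pm$ stay in a bounded subset
of $\cD$. So, by Cook's estimate and intertwining, for $\pm t\ge0$ the integrand equals
$$
\big\|\big[\chi(|Q+tP|/r)-\chi(t|P|/r)\big]f_\pm\big\|+O(\jp t^{-2}).
$$
For $|t|\le Cr$ this norm is $O(1/r)$, as one sees by writing $\chi(|\cdot|)$ as a Fourier integral
and using the Weyl relations. For $|t|\ge Cr$, with $C$ large, it is $O(t^{-2})$ by non-stationary
phase. This proves \eqref{velocity}.

(ii) Let $r=\eta m$ with $\eta$ small, so that $rR^{-2\nu}=\eta c$. Adding $U_m$ to $V^0$ changes
$\overline T_r(\varphi)$ by
$$
2\re\int\dd t\,\big(\chi(|Q|/r)\psi^0(t),z(t)\big)+\iint\chi(s/r)|z|^2.
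$$
We have $\|\e^{\ii tH^0}z(t)-z(0)\|\le|t|\,\|U_m\|_\infty\|\varphi\|$ and $r^2\|U_m\|_\infty\to0$. By
\eqref{velocity} and Lemma \ref{grating}.(a), the first term is thus
$$
2c_0r\re\big(\vartheta(H^0)\psi^0(0),z(0)\big)+o(1).
$$
Here $c_0:=\int\chi$, and $\vartheta\in C_c^\infty((0,\infty))$ is real and equals $(2\lambda)^{-1/2}$
on the energy support of $\varphi$. By intertwining,
$(\psi(0),\vartheta(H)\psi(0))=(\psi^0(0),\vartheta(H^0)\psi^0(0))$. Since
$\|\vartheta(H)-\vartheta(H^0)\|\le C\|U_m\|_\infty$, it follows that
$$
2\re\big(\vartheta(H^0)\psi^0(0),z(0)\big)=-\big(z(0),\vartheta(H^0)z(0)\big)+O(R^{-\rho}).
$$
Finally $\|\vartheta(H^0)-\vartheta(H_0)\|=O(\kappa)$. By Lemma \ref{grating}.(b) and (c), the change
of $\overline T_r(\varphi)$ is
\begin{equation}\label{drop}
-c_0\eta c\kappa^2\Big[\tfrac12\big\||P|^{-1/2}\Phi(P)\varphi\big\|^2+O(\kappa+c^2+\eta^2)\Big]+o(1).
\end{equation}
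The same computation applies with $H_0$ in place of $H$ and $H^0$, with $\e^{-\ii tH_0}S^0\varphi$ in
place of $\psi^0$, and with $y$ in place of $z$. It shows that the change of
$\overline T{}^0_r(S\varphi)$ also has the form \eqref{drop}. Fix $\kappa,c,\eta$ small. Then there is
$\delta_0>0$ with the following property: for every admissible $V^0$ and all large $m$, adding $U_m$
lowers both $\overline\tau_{\eta m}$ and $\overline\tau{}^{\rm in}_{\eta m}$ by at least $\delta_0$.

(iii) We construct admissible potentials $V^p$ inductively, starting from $0$. Both averaged time
delays of $V^p$ converge, by Theorem \ref{main}. So we can choose $r_p'\ge p$, larger than all radii
chosen before, such that they vary by at most $\delta_0/4$ on $[r_p',\infty)$. Let $V^{p+1}:=V^p+U_m$.
We take $m$ so large that (ii) applies, that $r_p:=\eta m\ge r_p'$, and that $U_m$ changes the averaged
time delays for $r\le r_p'$ by less than $2^{-p}\delta_0/16$. For $V:=\lim_pV^p$, each of the two
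averaged time delays is smaller at $r_p$ than at $r_p'$ by at least $\delta_0/2$, for every $p$.
\end{proof}

\subsection{Rough regions}

\begin{theorem}\label{rough}
Let $d\ge2$ and $0\le a<3/2$. There are a symmetric star-shaped open set $\Sigma$ of class $a$ and a
real $V\in C^\infty(\rr^d)$ with $|V(x)|\le C\jp x^{-(2-a/2)}$ such that
$\limsup_{r\to\infty}\tau_r(\varphi)=+\infty$.
\end{theorem}

\begin{proof}
(i) Take $\rho=2-a/2$, so that $\nu>\frac14$ and $m^{2-a}R^{-\nu}=c^{2-a}$. Functions on $\sph$ are
extended homogeneously with degree $0$. For admissible $V$ and smooth even $G$ on $\sph$, let
$\tau(V,G)$ be the limit \eqref{formula} for the region $\{s<\e^{G(\omega)}\}$. Let $g$ be real, smooth,
even and supported in $\{|\omega_1|>1/3\}$. Put $g^m:=m^{-a}g\cos(m\theta)$ and
$\Psi:=\frac12|\nabla\theta|^2\Phi|\widehat\varphi|^2$. We claim that
\begin{equation}\label{step}
\tau(V^0+U_m,G+g^m)-\tau(V^0,G)
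=\kappa c^{2-a}\Big[\int\dd\xi\,g\Psi+O(\kappa+c^2)\|g\|_\infty\Big]+o(1).
\end{equation}
Put $f=S^0\varphi$ and $y_0=y(0)$. The potential $U_m$ meets boundedly many dyadic shells, so Corollary
\ref{Smap} gives $\|Qy_0\|\lesssim R^{1/2-\nu+\delta}$ for every $\delta>0$. Hence
$\|\jp Q^{1/2}y_0\|\to0$, and the left side of \eqref{step} is
$\cJ_{g^m}(f+y_0)-\cJ_{g^m}(\varphi)+o(1)$. The terms $\cJ_{g^m}(f)$ and $\cJ_{g^m}(\varphi)$ are $o(1)$
by the Riemann-Lebesgue lemma. Furthermore
$$
|\cJ_{g^m}(y_0)|\lesssim m^{1-a}\|y_0\|\,\|Qy_0\|=o(1),\qquad
\int g^m\im\big(\overline{\widehat y_0}\Delta\widehat f\,\big)=o(1).
$$
The remaining term is
$$
\im\int\Delta\big(g^m\overline{\widehat f}\,\big)\widehat y_0
=-m^{2-a}\im\int g|\nabla\theta|^2\cos(m\theta)\overline{\widehat f}\,\widehat y_0+o(1).
$$
Now $f=\varphi+O(\kappa)$ in $L^2$, and \eqref{step} follows from Lemma \ref{grating}.(b).

(ii) Fix such a function $g=g_0$, with $0\le g_0\le1$ and $g_0=1$ on $\supp\widehat\varphi$. We use a
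Riesz product \cite{Zy}. For $n\ge1$ and rapidly increasing even integers $m_1\ll\dots\ll m_n$, set
\begin{gather*}
\Pi_l:=\prod_{i\le l}\big(1+\ii n^{-1/2}\cos(m_i\theta+a\pi/2)\big),\qquad
g_l:=n^{-1/2}g_0\re\Pi_{l-1},\\
\widetilde G:=\sum_{l\le n}m_l^{-a}g_l\cos(m_l\theta).
\end{gather*}
Then $|\Pi_l|\le2$ and $\sum_lg_l\cos(m_l\theta+a\pi/2)=g_0\im\Pi_n$. The function $\widetilde G$ is
bounded in $C^a(\sph)$ independently of $n$, where $C^1$ has the Lipschitz norm. For $a=0$ this is
because $\widetilde G=g_0\im\Pi_n$. For $a=1$ it is because $\nabla\widetilde G$ differs from
$g_0\im\Pi_n\nabla\theta$ by a small term. For non-integer $a$ it follows from lacunarity, as the
$l$-th term is $O(m_l^{k-a})$ in $C^k$ for $k=0,1,2$.

Moreover $\|g_l\|_\infty\le2n^{-1/2}$, and $\int g_l\Psi\ge\frac12n^{-1/2}\int\Psi$ by the
Riemann-Lebesgue lemma if $m_1$ is large. Fix $\kappa,c$ small and let $\lambda>0$. Applying
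\eqref{step} successively to $g=\lambda g_1,\dots,\lambda g_n$, we get
$$
\tau\Big(V^0+\sum_{l\le n}U_{m_l},\,G+\lambda\widetilde G\Big)\ge\tau(V^0,G)+\delta_0\lambda\sqrt n,
$$
where $\delta_0>0$ does not depend on $V^0,G,\lambda,n$.

(iii) By (ii) we can make $\tau$ as large as we wish, while changing $G$ arbitrarily little in $C^a$
and changing the potential only arbitrarily far away. For fixed $r$, such changes have an arbitrarily
small effect on $\tau_r(\varphi)$. We can therefore choose inductively admissible $V^p$, smooth even
$G^p$ with $\|G^{p+1}-G^p\|_{C^a}\le2^{-p}$, and radii $r_p\ge p$, with two properties. First,
$\tau_{r_p}(\varphi)\ge p+1$ for the pair $(V^p,G^p)$. Second, all later steps together change this
number by less than $1$. Let $V:=\lim_pV^p$ and $G:=\lim_pG^p$. Then $G$ is continuous and belongs to
$C^a$, the open set $\Sigma:=\{s<\e^{G(\omega)}\}$ is of class $a$, and $\tau_{r_p}(\varphi)\ge p$ for
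all $p$.
\end{proof}

\begin{remark}
Theorems \ref{main}, \ref{ball} and \ref{rough} combine into an equivalence. Let $d\ge2$, $\rho>1$ and
$a\in[0,3/2]$. The symmetrized time delay exists on $\cD$, for all potentials satisfying
\eqref{decay} and all regions of class $a$ satisfying Assumption \ref{even}, if and only if
$\rho>2-a/2$. This is a statement about classes of regions. The critical exponent of an individual
region is determined here only for balls.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Proposition \ref{weighted}]
(i) For $w_0$ all the bounds follow from \eqref{profile}, since $\partial_s\phi_\pm=O(s^{-2})$. Taking
a time derivative amounts to replacing $\varphi$ by $-\ii|P|\varphi\in\cD$. As $z_j^+=z_j-z_j^-$, it is
enough to treat $z_j$ and $z_j^-$. The map $z(t)\mapsto\overline{z(-t)}$ preserves all the norms and
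exchanges $\cR_0^+$ and $\cR_0^-$. So we may assume that $z$ is band-limited, that it obeys Lemma
\ref{crude} with the weight $\jp{t-s}$, and that
$$
(\partial_t^2-\Delta+2\cV)z=F,\qquad(\cV,F)=(V_j,F_j)\ \text{ or }\ (0,\widetilde F_j).
$$
Put $\mu:=(d-1)/s-2h$, $q:=h'+(d-1)h/s-h^2$ and $\cW:=2\cV+q$. Then $s\mu$ is bounded and supported in
$\{s\le1\}$, $q=O(\jp s^{-2})$, and the equation becomes
\begin{equation}\label{wave}
z_{tt}-D^2z-\mu Dz-s^{-2}\Delta_\omega z=F-\cW z.
\end{equation}

(ii) We apply the conformal multiplier. Set
\begin{gather*}
Kz:=(t^2+s^2)z_t+2tsDz=u^2z_t+2|t|sLz,\\
e_\pm:=\tfrac12(t\pm s)^2|z_t\pm Dz|^2+\tfrac12(t\mp s)^2|\ang z|^2.
\end{gather*}
Multiply \eqref{wave} by $\overline{Kz}$ and take real parts. The computation is simplest for the
unknown $\e^{\int h}z$, on which $D$ acts as $\partial_s$. Modulo a divergence on $\sph$ one finds
\begin{equation}\label{morawetz}
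\begin{aligned}
&\tfrac12\partial_t(e_++e_-)+\tfrac12s^{1-d}\partial_s\big(s^{d-1}(e_--e_+)\big)\\
&\qquad=\re\big(\overline{Kz}(F-\cW z)\big)-ts\mu\big(|z_t|^2-|Dz|^2-|\ang z|^2\big).
\end{aligned}
\end{equation}
In integrated form this extends from smooth functions to $z$ by density in $H^2_{\rm loc}$. The
potential is never differentiated, because
$$
\re(\overline{Kz}\,\cW z)=\tfrac12\partial_t(u^2\cW|z|^2)-\sgn(t)u\cW|z|^2
+2|t|s\cW\re(\overline{Lz}\,z).
$$
For $T\ge1$ define
$$
k_T(y):=\jp y^{-2\gamma}+T^{-1}\one_{\{|y|\le T\}},\qquad
g:=\int_{t-s}^\infty k_T+\int_{t+s}^\infty k_T.
$$
Then $0\le g\lesssim1$ and $|g_t|\lesssim\jp u^{-1}$, uniformly in $T$. Multiply \eqref{morawetz} by $g$
and integrate over $t_0<t<t_1$. On the left we get the integral of $k_T(t-s)e_++k_T(t+s)e_-$, and the
boundary values of $\frac12\int\dd x\,g(e_++e_-+u^2\cW|z|^2)$. By Lemma \ref{crude}, the boundary term
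at $t_0$ tends to $0$ along a sequence $t_0\to-\infty$. At $t_1$ the terms $e_\pm$ have the favourable
sign, and $\int\dd x\,u^2|\cW||z|^2$ tends to $0$ along a sequence $t_1\to\infty$. Therefore
$$
\cN^2:=\|\jp u^{-\gamma}vLz\|_2^2+\sup_{T\ge1}\frac1T\iint_{v\le T}(e_++e_-)
$$
satisfies
\begin{align*}
\cN^2\lesssim\iint\Big[&\jp u|\cW||z|^2+|t|\one_{\{s\le1\}}(|z|^2+|\partial z|^2)\\
&+vs|Lz|\big(|\cW z|+|F|\big)+u^2|z_t||F|\Big].
\end{align*}
Let $X(z):=\|\jp u^\gamma z\|_*+\|\jp u^\gamma\partial z\|_*$. Since $\cV$ is supported in $\{s<R\}$, we
have $\|\jp u^\gamma s\cW z\|_2\lesssim R^\beta X(z)$. The Cauchy-Schwarz inequality now gives
\begin{equation}\label{Nbound}
\cN\lesssim R^\beta X(z)+\|\jp u^\gamma sF\|_2+\cC(z)^{1/2}\|\jp uF\|_B^{1/2}.
\end{equation}

With the multiplier $z_t$ in place of $Kz$, identity \eqref{morawetz} holds with
$e_\pm=\frac12|z_t\pm Dz|^2+\frac12|\ang z|^2$ and without the term containing $\mu$. The same weight
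$g$ gives $\|\jp u^{-\gamma}Lz\|_2^2\lesssim\|z_t\|_*\|F-\cW z\|_B$. Together with \eqref{basic}, this
proves (a).

(iii) We show that
\begin{equation}\label{Cbound}
\cC(z)\lesssim j\big(\cN+X(z)+\|\jp uF\|_B\big)+R^{-\eps}.
\end{equation}
Note that
$$
e_++e_-\gtrsim v^2\big(|Lz|^2+|\ang z|^2\big)+u^2\big(|z_t|^2+|Dz|^2\big).
$$
So on $\{|t|\le16\Lambda\}\times\Omega_\Lambda$ the $L^2$ norms of $sLz$, $s\ang z$ and $uz_t$ are
$O(\Lambda^{1/2}\cN)$. On the rest of $\rr\times\Omega_\Lambda$ we have $s\le|u|$.

Since $z$ is band-limited, each of $z,z_t,z_{tt}$ is a convolution in $t$ of any other one with a
Schwartz function. This has two consequences. First, Caccioppoli's inequality for
$-\Delta z=F-z_{tt}-2\cV z$ gives $\|\jp u\partial z\|_*\lesssim\|\jp uz\|_*+\|\jp uF\|_B$. Second,
the norm of $\jp uz$ on $\{|t|\le8\Lambda\}\times\Omega_\Lambda$ is
$O(\Lambda^{1/2}(\cN+X(z)))$. It remains to bound $\jp uz$ on $\{T\le|t|\le2T\}\times\Omega_\Lambda$ for
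dyadic $T\ge8\Lambda$.

Let $\zeta(t,x)=\zeta_0(t/T,s/T)$, where $\zeta_0$ is smooth, supported in
$\{\frac12\le|t|\le4,\ s\le\frac14\}$, and equal to $1$ on $\{1\le|t|\le2,\ s\le\frac18\}$. On
$\supp\zeta$ we have $|u|\ge T/4$, so $z_t$ and $Dz$ have $L^2$ norm $O(T^{-1/2}\cN)$ there. Hence
\begin{align*}
\|(\partial_t^2-\Delta+2\cV)(\zeta z)\|_B
&\le\|\zeta F\|_B+\|[\partial_t^2-\Delta,\zeta]z\|_B\\
&\lesssim T^{-1}\big(\|\jp uF\|_B+\cN+\|z\|_*\big).
\end{align*}
The function $\zeta z$ has compact support. So, at each time frequency in a fixed compact
neighbourhood of $J$ in $(0,\infty)$, it is the resolvent applied to this source, and \eqref{LAP}
applies. The other frequencies contribute $O(T^{-1}\|z\|_*)$, because $z$ is band-limited and $\zeta$
varies on the scale $T$. Thus
$$
T\|\zeta z\|_*\lesssim\|\jp uF\|_B+\cN+\|z\|_*.
$$
We use this for the $O(j)$ dyadic values $T\le R^{C'}$. If $C'$ is large, the times $|t|\ge R^{C'}$
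contribute $O(R^{-\eps})$ by Lemma \ref{crude} with $n=2$. This proves \eqref{Cbound}.

(iv) By \eqref{basic} and H\"older's inequality, $X(z)\lesssim R^{-\eps(1-\gamma)}\cC(z)^\gamma$. As
$\cC(z)$ is finite, \eqref{Nbound} and \eqref{Cbound} imply
\begin{equation}\label{closed}
\cC(z)\lesssim j^2\Big(R^{\beta-\eps(1-\gamma)}\cC(z)^\gamma+\|\jp u^\gamma sF\|_2
+\|\jp uF\|_B\Big)+R^{-\eps}.
\end{equation}
Consider first $z=z_j$. Let $Z$ be the largest of $1$ and of the numbers
$2^{i(\eps-1/2)}\cC(z_i)$, $1\le i\le j$. Then $X(z_i)\lesssim2^{i(\gamma/2-\eps)}Z^\gamma$, which is
summable in $i$. So $\|\jp u^\gamma w_{j-1}\|_*\lesssim Z^\gamma$ and
$\|\jp uw_{j-1}\|_*\lesssim R^\beta Z$, whence
$$
\|\jp u^\gamma sF_j\|_2\lesssim R^{3/2-\rho}Z^\gamma,\qquad
\|\jp uF_j\|_B\lesssim R^{1-\rho+\beta}Z.
$$
We have $\beta+\gamma/2<\frac12$, $\eps<\rho-1$ and $\beta<\frac14$. These strict inequalities absorb
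the factor $j^2$, and \eqref{closed} becomes
$$
R^{\eps-1/2}\cC(z_j)\lesssim Z^\gamma+R^{-1/8}Z.
$$
Each of the finitely many small $j$ is controlled by \eqref{closed} and Lemma \ref{crude}. For large $j$
the last term is absorbed. Since $\gamma<1$, $Z$ is bounded uniformly in $j$, which is (b) for $z_j$.

It follows that $\|\jp u^\gamma s\widetilde F_j\|_2+\|\jp u\widetilde F_j\|_B\lesssim R^{1/2-\eps}$.
This holds also with a slightly larger $\eps$, which absorbs $j^2$. So \eqref{closed} gives (b) for
$z_j^-$.

(v) Let $\eps>\frac12$. It is enough to prove (c) for $z=\cR_0^+F$ with $F=\widetilde F_j$, and with a
loss $R^\delta$, where $\delta>0$ is arbitrary, since $\eps$ may be increased slightly. By (b),
\begin{equation}\label{source}
\|\jp s\jp uF\|_B\lesssim R^{1-\eps}\|\jp uw_{j-1}\|_*+R^{1/2}\|\jp uz_j\|_*\lesssim R^{1-\eps}.
\end{equation}
If $\Lambda\le16R^{1+\delta}$, then
$$
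\|\jp u^{-1}s^2Lz\|_\Lambda\lesssim\Lambda\,\cC(z)\lesssim\Lambda^{1/2}R^{1-\eps+\delta}.
$$
Let now $\Lambda>16R^{1+\delta}$. The times $t\le0$ are negligible, by Lemma \ref{crude} with $n$ large.
In view of \eqref{source}, it remains to show that
\begin{equation}\label{far}
\|\jp{t-s}^{-1}s^2(\partial_t+D)z\|_\Lambda
\lesssim\Lambda^{1/2}\sum_{\Lambda'\le R}\Lambda'^{3/2}\|\jp uF\|_{\Lambda'}.
\end{equation}

Let $x\in\Omega_\Lambda$, $x'\in\Omega_{\Lambda'}$, $s'=|x'|$ and $\varrho=|x-x'|$. We call a function of
$(k,x,x')$ a \emph{symbol} if all its derivatives with respect to $(k,x/\Lambda,x'/\Lambda')$ are
bounded on slightly enlarged shells, uniformly in $\Lambda$ and $\Lambda'$. For instance
$(\varrho-s)/\Lambda'$ is a symbol. Expanding a symbol $p$ in a Fourier series in
$(x/\Lambda,x'/\Lambda')$, we see from \eqref{LAP} that the kernel $p\,\cG_k$ defines an operator of norm
$O((\Lambda\Lambda')^{1/2})$ from $L^2(\Omega_{\Lambda'})$ to $L^2(\Omega_\Lambda)$.

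The law of cosines gives $\partial_s\varrho-1=((\varrho-s)^2-s'^2)/(2s\varrho)$. Hence, by
\eqref{kernel} and for either sign,
$$
s^2(D-\ii k)\cG_k=\Lambda'\big[(\varrho-s\pm s')p_\pm+p_0\big]\cG_k
$$
with symbols $p_\pm,p_0$. For $\Lambda'=1$ we take $p_\pm=0$. The kernels
$\cG^\pm:=\e^{-\ii k(s\mp s')}\cG_k$ satisfy
$$
(\varrho-s\pm s')\cG^\pm=-\ii\partial_k\cG^\pm+\ii(\partial_kb/b)\cG^\pm.
$$
Write the time Fourier transform of $\one_{\{\pm t>0\}}F$ as $\e^{\pm\ii ks'}a_\pm(k,x')$. The norm of
$a_\pm$ in $H^1(\rr_k;L^2(\Omega_{\Lambda'}))$ is $O(\|\jp uF\|_{\Lambda'})$. Insert a cutoff in
$C_c^\infty((0,\infty))$ equal to $1$ on $J$, and include it in the symbols. The contribution of
$\Omega_{\Lambda'}$ to $\e^{-\ii ks}s^2(D-\ii k)\check z$ is then
$$
\Lambda'\sum_\pm\Big[\partial_k\int\dd x'\,p_1\cG^\pm a_\pm
+\int\dd x'\,\cG^\pm\big(p_2a_\pm+p_3\partial_ka_\pm\big)\Big],
$$
with symbols $p_1,p_2,p_3$ depending on the sign. Its norm in $H^{-1}(\rr_k;L^2(\Omega_\Lambda))$ is
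$O(\Lambda^{1/2}\Lambda'^{3/2}\|\jp uF\|_{\Lambda'})$. By Plancherel's theorem, summation over
$\Lambda'$ gives \eqref{far}.
\end{proof}

\end{document}
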